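\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]

\def\A{\operatorname{A}}
\def\B{\operatorname{B}}
\def\C{\operatorname{C}}
\def\BC{\operatorname{BC}}
\def\D{\operatorname{D}}
\def\E{\operatorname{E}}
\def\F{\operatorname{F}}
\def\G{\operatorname{G}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\Hom{\operatorname{Hom}}
\def\sgn{\operatorname{sgn}}
\def\ord{\operatorname{ord}}
\def\diag{\operatorname{diag}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\half}{\tfrac12}

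\begin{document}

\title{On the $\tau$-dimension datum of a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\tau$-dimension datum of a closed subgroup $H$ of a compact Lie group $G$ lists the multiplicities of an irreducible representation $\tau$ of $H$ in the irreducible representations of $G$. We study how far it determines a connected subgroup. (1) We find all pairs of semisimple groups which can share a $\tau$-dimension datum. The theorem of Larsen and Pink extends to every $\tau$ with exactly one exception: a direct factor $(\Spin(7)\times\SU(2))/\{\pm1\}$ can be exchanged with $(\Sp(3)\times\SU(2))/\{\pm1\}$. (2) We factor completely the polynomials which encode these data for classical root systems, and so classify the equalities among the associated characters. (3) We disprove a conjecture of Guilhot and Lecouvey on induction from Levi subgroups.
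\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Larsen and Pink proved that two connected semisimple subgroups of a compact Lie group are isomorphic if their invariants have the same dimension in every representation (\cite{LP}). These dimensions form the dimension datum, which Langlands later used in his proposal for going beyond endoscopy (\cite{Langlands}). An, Yu and Yu showed that semisimplicity cannot be dropped (\cite{AYY}), and Yu classified the equalities among dimension data of connected subgroups (\cite{Yu1}). In \cite{Yu2} (see also \cite{Yu3}) Yu replaced the trivial representation of the subgroup by an arbitrary irreducible representation $\tau$, and asked to what extent the resulting $\tau$-dimension datum determines the pair $(H,\tau)$. In other words, when are two representations induced from irreducible ones isomorphic? He gave one family of examples and left the classification open. For a fixed Levi subgroup the same question had been raised by Guilhot and Lecouvey (\cite{GL}), by analogy with Rajan's theorem on tensor products (\cite{Rajan}). They conjectured that there are only the obvious isomorphisms, and proved this in type $\A$.

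This paper has three main results. The first settles the isomorphism problem for semisimple subgroups, for all $G$ and all $\tau$. The theorem of Larsen and Pink turns out to fail: the groups
\[L=(\Spin(7)\times\SU(2))/\{\pm1\},\qquad L'=(\Sp(3)\times\SU(2))/\{\pm1\},\]
embedded in $\SU(26)$, share infinitely many $\tau$-dimension data (Theorem \ref{T:example}). Exchanging direct factors $L$ and $L'$ is the only way in which it fails (Theorem \ref{T:semisimple}). The second result treats all connected subgroups, semisimple or not, when the root system generated by the conjugates of their roots is classical. The data are then encoded by products of determinants. We find the irreducible factors of all these determinants (Theorem \ref{T:factor}), which gives all equalities among the products (Theorem \ref{T:classical}). There are more equalities than was expected in \cite{Yu2}. The third result is that the conjecture of Guilhot and Lecouvey is false in types $\B$, $\C$ and $\D$ (Corollary \ref{C:GL}).

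The passage from characters to polynomials is due to Larsen and Pink, and the determinants come from \cite{AYY}, \cite{Yu1}, \cite{Yu2}. For exceptional root systems we do not determine $\tau$, and we do not treat non-semisimple subgroups. These problems are stated in the last section.

\smallskip

\noindent{\it Notation and conventions.} The group $\Sp(n)$ is the compact symplectic group of rank $n$. Sub-root systems are not assumed to be closed under addition. The group of signed permutations of $r$ coordinates is $W_r$. We write $f\doteq g$ if $f$ is a nonzero constant multiple of $g$. For a set $N$ of real numbers, $\pm N$ means $N\cup(-N)$.

\section{$\tau$-dimension datum and characters}

Let $G$ be a compact Lie group, $H$ a connected closed subgroup, and $\tau$ an irreducible representation of $H$. The {\it $\tau$-dimension datum} is the function
\[\mathscr D_{H,\tau}:\widehat G\to\bbZ,\qquad\rho\mapsto\dim\Hom_H(\tau,\rho|_H).\]
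Let $T$ be a maximal torus of $H$, with weight lattice $\Lambda$, and put $\Gamma^\circ=N_G(T)/Z_G(T)$. A bi-invariant metric on $G$ gives a $\Gamma^\circ$-invariant inner product on $\Lambda$. Let $\Phi$ be the root system of $H$, $\delta$ half the sum of the positive roots, and $\lambda$ the highest weight of $\tau$. For a finite group $\Gamma$ of isometries, set
\[F_{\Phi,\lambda,\Gamma}=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\sum_{w\in W_\Phi}\sgn(w)\,[\gamma(\lambda+\delta-w\delta)].\]

\begin{proposition}[{\cite[Proposition 2.2]{Yu2}}]\label{P:character}
If $\mathscr D_{H_1,\tau_1}=\mathscr D_{H_2,\tau_2}$, then $H_1$ and $H_2$ have conjugate maximal tori. If they have a common maximal torus $T$, the equality holds if and only if $F_{\Phi_1,\lambda_1,\Gamma^\circ}=F_{\Phi_2,\lambda_2,\Gamma^\circ}$.
\end{proposition}

We use three simple properties of these characters.
\begin{enumerate}
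\item[(a)] An equality for $\Gamma$ implies the equality for every larger group.
\item[(b)] The shortest weights in $F_{\Phi,\lambda,\Gamma}$ form the orbit $\Gamma\lambda$, and their coefficients add up to $1$. So these characters are nonzero, and proportional ones are equal.
\item[(c)] If $W_\Phi\subset\Gamma\subset\operatorname{Aut}(\Lambda)$, then by Weyl's formula $F_{\Phi,\lambda,\Gamma}$ is the $\Gamma$-average of $|W_\Phi|^{-1}\chi_\tau\prod_{\alpha\in\Phi}(1-[\alpha])$. As a function on $T$, its term of lowest order at the identity is therefore a positive multiple of $\sum_{\gamma\in\Gamma}\gamma(\pi_\Phi^2)$. Here $\pi_\Phi$ is the product of the positive roots, viewed as real linear forms.
\end{enumerate}

\section{Classical root systems}

\subsection{Polynomials and their factors}

Take indeterminates $x_k$ ($k\in\bbR$), subject only to $x_{-k}=x_k$. For $v\in\bbR^r$ the monomial $x^v=x_{v_1}\cdots x_{v_r}$ records exactly the orbit $W_rv$. So, for $\Phi\subset\BC_r$, knowing $F_{\Phi,\lambda,W_r}$ is the same as knowing
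\[P_{\Phi,\lambda}=\sum_{w\in W_\Phi}\sgn(w)\,x^{\lambda+\delta-w\delta}.\]
After a signed permutation, $\Phi$ is a union of {\it blocks} on disjoint sets of $n$ coordinates, of types $\A_{n-1}$, $\B_n$, $\C_n$ ($n\ge1$) and $\D_n$ ($n\geq2$). The polynomial $P_{\Phi,\lambda}$ is the product of the polynomials of the blocks.

Put $\delta^A_i=\frac{n+1}2-i$, $\delta^B_i=n-i+\half$, $\delta^C_i=n-i+1$ and $\delta^D_i=n-i$. For $M=\{\mu_1>\dots>\mu_n\}$ and $N=\{\nu_1>\dots>\nu_n\}$, define
\begin{align*}
a(M)&=\det(x_{\mu_j-\delta^A_i}),\\
b(N)&=\det(x_{\nu_j-\delta^B_i}-x_{\nu_j+\delta^B_i}),&b'(N)&=\det(x_{\nu_j-\delta^B_i}+x_{\nu_j+\delta^B_i}),\\
c(N)&=\det(x_{\nu_j-\delta^C_i}-x_{\nu_j+\delta^C_i}),&d(N)&=\half\det(x_{\nu_j-\delta^D_i}+x_{\nu_j+\delta^D_i}).
\end{align*}
Here $M$ lies in one coset of $\bbZ$ in $\bbR$, and $N$ lies in $\bbZ$ or in $\bbZ+\half$. The elements of $N$ are positive for $b$ and $c$, and nonnegative for $b'$ and $d$. Expanding the determinants shows that a block of type $\A$, $\B$, $\C$ or $\D$ has polynomial $a(M)$, $b(N)$, $c(N)$ or $d(N)$. The set $M$ consists of the coordinates of $\lambda+\delta$, and $N$ of their absolute values.

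Call $M$ {\it special} if it is symmetric about $\half$ or $-\half$, or if it has at most one element $\mu$ with $-\mu\notin M$.

\begin{theorem}\label{T:factor}
\begin{enumerate}
\item The polynomials $b(N)$, $b'(N)$, $c(N)$, $d(N)$ are irreducible over $\bbC$.
\item For $|M|\ge2$, the polynomial $a(M)$ is reducible if and only if $M$ is special. In that case $M$ or $-M$ appears in one of the formulas
\begin{align}
a(\pm N\cup\{\kappa\})&\doteq c(N)\,d(N\cup\{|\kappa|\}),\label{E:1}\\
a((\pm N)+\half)&\doteq c(N)\,d(N),\label{E:2}\\
a(\pm N)&\doteq b(N)\,b'(N),\label{E:3}\\
a(\pm N\cup\{0,\kappa\})&\doteq b(N\cup\{|\kappa|\})\,b'(N\cup\{0\}),\label{E:4}\\
a((\pm N\cup\{0\})+\half)&\doteq b(N)\,b'(N\cup\{0\}).\label{E:5}
\end{align}
Here $N$ consists of positive numbers and $\kappa\notin\pm N$. In \eqref{E:4}, $\kappa\neq0$ and $N$ may be empty.
\item All proportionalities among the polynomials $a,b,b',c,d$ follow from
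\begin{gather*}
a(-M)=a(M),\qquad a(\{k\})=d(\{|k|\})\quad(2k\in\bbZ),\\
b(\{1,\dots,n\})\doteq c(\{\half,\dots,n-\half\}),\\
b'(\{0,\dots,n-1\})\doteq d(\{\half,\dots,n-\half\}).
\end{gather*}
\end{enumerate}
\end{theorem}

For integral weights, formula \eqref{E:3}, the case $|\kappa|<\min N$ of \eqref{E:1}, and the assertion (1) are in \cite{Yu2}. The last assertion of \cite[Proposition 2.5]{Yu2} says that there are no other factorizations. This is not correct: the weight $(1,0)$ of $\U(2)$ has polynomial $x_1(x_0-x_2)$. Formulas of the same shape as \eqref{E:1}--\eqref{E:5} are known for Schur polynomials in reciprocal variables (\cite{CK}, \cite{AB}). The main point of the theorem is that the list is complete.

The proof has four steps. Give $x_k$ the weight $k^2$. Write $\mu$ for the decreasing sequence of elements of $M$ or $N$, and $\delta$ for the sequence in the corresponding determinant. Both lie in the closed dominant chamber. So each of the five polynomials has a single monomial of lowest weight, namely $x^{\mu-\delta}$, and a single monomial of highest weight, namely $x^{\mu+\delta}$. In particular none of them is zero.

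\medskip

\noindent{\it Step 1, the five formulas.}

For a finite sum $w=\sum w_kz^k$ put $w^*(z)=w(1/z)$ and $\langle x,w\rangle=\sum w_kx_k$. Call $w$ {\it even} if $w^*=w$ and {\it odd} if $w^*=-w$. The linear form $\langle x,w\rangle$ is zero exactly when $w$ is odd. Let $I=\{\delta^A_1,\dots,\delta^A_n\}=-I$. Up to sign, $a(M)$ is the determinant of the pairing $\langle x,uv\rangle$ between
\begin{equation}\label{E:UV}
U=\operatorname{span}\{z^i:i\in I\}\quad\text{and}\quad V=\operatorname{span}\{z^\mu:\mu\in M\}.
\end{equation}
For \eqref{E:2} and \eqref{E:5} we first multiply $U$ by $z^{1/2}$ and $V$ by $z^{-1/2}$. In all five cases we then replace each pair $z^k,z^{-k}$ of basis vectors by $z^k\pm z^{-k}$. An even vector pairs to zero with an odd one.

Let $m=|N|$, and let $U$ index the rows. In \eqref{E:1} there are $m+1$ even rows and $m$ odd columns. In \eqref{E:2} and \eqref{E:3} there are $m$ even rows and $m$ odd columns. In \eqref{E:4} there are $m+1$ odd rows and $m+1$ even columns, and in \eqref{E:5} there are $m$ odd rows and $m+1$ even columns. Each time the two numbers add up to $n$, so the matrix is block triangular. Inside a diagonal block, an unpaired power of $z$ may be replaced by its even or odd part. The two blocks then give the stated factors. The sets in the five formulas and their negatives are exactly the special sets with at least two elements.

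\medskip

\noindent{\it Step 2, a criterion for irreducibility.}

For two $n$-dimensional spaces $U,V$ of finite sums of powers of $z$, let
\[Z=\{([u],[v])\in\bbP(U)\times\bbP(V):uv\text{ is odd}\}.\]
When $Z$ is empty, the next lemma is a case of Eisenbud's theorem on $1$-generic matrices (\cite{Eisenbud}).

\begin{lemma}\label{L:criterion}
Suppose the determinant of the pairing $\langle x,uv\rangle$ is not zero. If $Z$ is empty or $\dim Z\le n-3$, the determinant is irreducible.
\end{lemma}

\begin{proof}
Let $\bbC^l$ be the space of the variables $x_k$ which occur. The hypersurface $\det=0$ is the image of
\[Y=\{(x,[v])\in\bbC^l\times\bbP(V):\langle x,uv\rangle=0\text{ for all }u\in U\}.\]
Let $S_e$ be the set of $[v]$ for which $\{u:uv\text{ is odd}\}$ has dimension $e$. Over $S_e$ the fibres of $Y$ are linear spaces of dimension $l-n+e$. For $e\geq1$ we have $\dim S_e+e-1\le n-3$, so this part of $Y$ has dimension at most $l-2$. The part over the open set $S_0$ is irreducible of dimension $l-1$. Hence the hypersurface is irreducible.

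Over a general point $x$ of the hypersurface, the fibre of $Y$ is finite and linear. So the matrix has corank one at $x$, with right kernel $[v]\in S_0$ and some left kernel $[u]$. The differential of the determinant at $x$ is a nonzero multiple of $\langle\cdot,uv\rangle$, which is not zero. Thus the determinant has no multiple factor.
\end{proof}

For $b$ and $c$ we may take both spaces to consist of odd elements, and for $b'$ and $d$ of even elements. Then $uv$ is even and nonzero, so $Z$ is empty. This proves (1).

\medskip

\noindent{\it Step 3, the dimension of $Z$.}

The following lemma, together with Steps 1 and 2, proves (2).

\begin{lemma}\label{L:dimension}
Let $n\ge2$ and let $U,V$ be as in \eqref{E:UV}. If $\dim Z\ge n-2$, then $M$ is special.
\end{lemma}

\begin{proof}
Since $Z$ is not empty, $M\subset\half\bbZ$. Each element of $U$ or $V$ is a Laurent polynomial times $1$ or $z^{1/2}$, so its zeros in $\bbC^\times$ make sense. A nonzero $u\in U$ has at most $n-1$ zeros. By Descartes' rule, a nonzero sum of $k$ powers of $z$ has at most $k-1$ positive zeros, counted with multiplicity. Write $\ord$ for the order of vanishing at $z=1$. To a point $(u,v)$ of $Z$ we attach the rational function
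\[\rho=v^*/v=-u/u^*.\]
It satisfies $\rho\rho^*=1$ and $\rho(1)=(-1)^{\ord v}$.

Multiplication is a finite morphism from $Z$ to the projective space of odd elements. An odd element has odd order at $1$, so the condition $\ord w\geq2k+1$ amounts to $k$ linear equations. Therefore:
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{every closed subvariety of $Z$ of dimension at least $k$ contains a point with $\ord u+\ord v\ge2k+1$.}
\end{equation}

Assume that $M$ is not special. Then
\begin{equation}\tag{$**$}
\text{no point of $Z$ has $\ord u=n-1$ and $\ord v\ge n-2$.}
\end{equation}
Indeed, such a $u$ is a multiple of $(z^{1/2}-z^{-1/2})^{n-1}$. So $v^*=\pm v$, and $v$ has at least $n-1$ terms, which would make $M$ special.

Let $Z_0$ be an irreducible component of $Z$ of dimension at least $n-2$. By $(*)$ and $(**)$ it contains a point $(u_0,v_0)$ with $\ord u_0=n-2$ and $\ord v_0=n-1$. Then $v_0$ has $n$ terms, and
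\[u_0=(z^{1/2}-z^{-1/2})^{n-2}(\alpha z^{1/2}+\beta z^{-1/2}),\qquad\rho_0=\pm\frac{\alpha z+\beta}{\beta z+\alpha}.\]
If $\rho_0$ were $\pm1$ or $\pm z^{\pm1}$, then $M$ would be symmetric about $0$ or $\pm\half$. So $\rho_0$ has a simple pole at a point $\xi\in\bbC^\times\setminus\{\pm1\}$, and is finite and nonzero at $0$ and $\infty$. It follows that $\max M=-\min M$. Also $n\geq3$, because for $n=2$ the element $v_0$ is a multiple of $z^{\mu_1}-z^{\mu_2}$ and $\rho_0$ is a monomial.

\smallskip

\noindent{\it The function $\rho$ is not the same at all points of $Z_0$.} Suppose it is. Then $Z_0\subset\bbP(U')\times\bbP(V')$, where $U'=\{u:u=-\rho_0u^*\}$ and $V'=\{v:v^*=\rho_0v\}$. Hence $\dim U'+\dim V'\ge n$. The orders of the nonzero elements of $U'$ are at most $n-1$ and are congruent to $n$ modulo $2$. So $\dim U'\le n/2$ and $\dim V'\geq n/2$. In a nonzero element of $V'$ the highest exponent is positive, and the lowest exponent is its negative. There are $\dim V'$ different highest exponents. Together with their negatives they exhaust $M$, so $M=-M$, a contradiction.

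\smallskip

\noindent{\it A moving zero.} A pole $t\in\bbC^\times$ of $\rho$ satisfies $v(t)=u(1/t)=0$. The poles in $\bbC^\times$ and the degrees being given, there are only finitely many possible $\rho$. So these poles do not stay in a finite set on a dense open subset of $Z_0$. Hence the closed subset of $Z_0\times\bbC^\times$ defined by $v(t)=u(1/t)=0$ has a component which dominates both factors. This component is proper over $\bbC^\times$, so each of its fibres over $\bbC^\times$ has dimension at least $n-3$. By $(*)$, for each real $t>1$ there is a point of $Z$ with
\[v(t)=u(1/t)=0,\qquad\ord u+\ord v\ge2n-5.\]
Both orders are at most $n-2$. If $\ord u=n-2$ for a sequence of $t$ tending to $1$, a limit point contradicts $(**)$. So for all $t>1$ near $1$ we have $\ord u=n-3$ and $\ord v=n-2$.

The elements of $V$ of order at least $n-2$ form a plane, spanned by $v_0$ and $zv_0'$. Put $f=zv_0'/v_0$. Our $v$ is then a multiple of $v_0\cdot(f-f(t))$. The degree $e$ of the rational function $f$ is the number of distinct zeros of $v_0$ in $\bbC^\times$. Since $f$ has a simple pole at $1$, we have $f\neq f^*$. So for all but finitely many $t$, the equation $f(\eta)=f(t)$ has $e$ distinct solutions $\eta\in\bbC^\times\setminus\{1\}$, and each of them satisfies $v(\eta)=0$ and $v(1/\eta)\neq0$. As $uv$ is odd, $u(1/\eta)=0$. But $u$ has at most two zeros other than $1$. Thus $e\le2$.

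The zeros of $v_0$ are therefore $1$ and $\xi$. As $1/\xi$ is not among them and the pole of $\rho_0$ at $\xi$ is simple, $\xi$ is a simple zero. So $v_0$ has $n$ zeros in all, and $\max M-\min M=n$. Thus $M$ arises from $\{-\frac n2,-\frac n2+1,\dots,\frac n2\}$ by removing one element. Such a set is special, a contradiction.
\end{proof}

\medskip

\noindent{\it Step 4, proportional polynomials.}

The relations in (3) are seen by reversing the rows and columns, or by transposing. For the converse, substitute $x_k=q^{k^2}$. The determinants become Vandermonde determinants. Up to a nonzero constant and a power of $q$, the polynomial $a(M)$ becomes $\prod_{i<j}(1-q^{2(\mu_i-\mu_j)})$. So it determines the multiset of differences of $M$. The order of vanishing at $q=1$ is $n(n-1)/2$ for $a$, it is $n(n-1)$ for $b'$ and $d$, and it is $n^2$ for $b$ and $c$. For $n\ge2$ this separates the three groups. For $n=1$ we have $a(\{k\})=x_k$, which is $d(\{|k|\})$ when $2k\in\bbZ$.

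For each of the types $b,b',c,d$, the highest monomial determines $N$. Suppose $b(N)\doteq c(N')$, or $d(N)\doteq b'(N')$. The highest monomials give $N'=N-\half$. Let $x^\lambda$, with $\lambda=\mu-\delta$, be the lowest monomial on the left. The conditions on $N'$ give $\lambda_j\geq\half$ for all $j$. The lowest monomial on the right is $\prod x_{\lambda_j-1}$. Comparing weights, $\sum(2\lambda_j-1)=0$, so all $\lambda_j=\half$. These are the last two relations in (3).

Finally, we show by induction on $n$ that $a(M)\doteq a(M')$ implies $M'=M$ or $M'=-M$. This is clear for $n\le1$. Let $n\geq2$. Changing signs, we may assume that the largest absolute value in each set is attained by its largest element. The variable of largest index in $a(M)$ is $x_k$ with $k=\mu_1+\frac{n-1}2$. If $-\mu_1\in M$, the degree in $x_k$ is two, with leading coefficient $\pm a(M\setminus\{\pm\mu_1\})$. Otherwise the degree is one, with leading coefficient $\pm a((M\setminus\{\mu_1\})-\half)$. So $M'$ has the same largest element and falls in the same case.

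In the first case the induction hypothesis gives the result. In the second case it shows that $M\setminus\{\mu_1\}$ and $M'\setminus\{\mu_1\}$ have the same multiset of differences. So do $M$ and $M'$. The differences which involve $\mu_1$ therefore agree, and $M=M'$. This completes the proof of Theorem \ref{T:factor}. \qed

\subsection{Equalities among $\tau$-dimension data}

Call a torus $T\subset G$ {\it standard} if there are coordinates in which $\Gamma^\circ=W_r$ and the roots of all connected subgroups with maximal torus $T$ lie in $\BC_r$. Examples are the maximal tori of $\Sp(r)$, $\SO(2r+1)$, $\Spin(2r+1)$ and $\operatorname{O}(2r)$, and the torus
\[\{\diag(t_1,\dots,t_r,t_1^{-1},\dots,t_r^{-1},1,\dots,1)\}\subset\SU(n).\]

If $\Lambda=\bbZ^r$, a connected subgroup with maximal torus $T$ is a product of unitary, symplectic and special orthogonal groups. We record $(H,\tau)$ as the unordered list of its factors with their sets $M$ or $N$. We identify $M$ with $-M$, and $\SO(2)$ with $\U(1)$. The {\it normal form} of $(H,\tau)$ is obtained by making the following replacements wherever possible, with $m\geq1$:
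\begin{align*}
(\U(2m+1),\,\pm N\cup\{\kappa\})&\longrightarrow(\Sp(m),N),\ (\SO(2m+2),\,N\cup\{|\kappa|\}),\\
(\U(2m),\,(\pm N)+\half)&\longrightarrow(\Sp(m),N),\ (\SO(2m),\,N).
\end{align*}
In terms of highest weights, the second one replaces $(k_1+1,\dots,k_m+1,-k_m,\dots,-k_1)$ by the pair $(k_1,\dots,k_m)$, $(k_1+1,\dots,k_m+1)$.

\begin{theorem}\label{T:classical}
Let $H_1,H_2$ be connected closed subgroups of $G$ with a common maximal torus $T$ which is standard. Then $\mathscr D_{H_1,\tau_1}=\mathscr D_{H_2,\tau_2}$ if and only if the two lists of irreducible factors, obtained from the blocks by \eqref{E:1}--\eqref{E:5}, agree up to the relations in Theorem \ref{T:factor}(3). If $\Lambda=\bbZ^r$, this holds if and only if the two pairs have the same normal form.
\end{theorem}

\begin{proof}
By Proposition \ref{P:character} and property (b), the equality means $P_{\Phi_1,\lambda_1}\doteq P_{\Phi_2,\lambda_2}$. The first assertion follows from Theorem \ref{T:factor} and unique factorization.

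For integral weights only the variables $x_k$ with $k\in\bbZ$ occur. This excludes \eqref{E:4}, \eqref{E:5} and the last two relations in Theorem \ref{T:factor}(3). In a normal form the only reducible blocks are then those in \eqref{E:3}. Each of these is detected by its factor $b'(N)$, which arises from no other block. After cancelling them, the remaining blocks are irreducible and are determined by their polynomials.
\end{proof}

For an arbitrary torus the same condition is necessary, as long as no exceptional symmetry occurs. Let $H_1,H_2$ have the common maximal torus $T$. Then $\Psi=\Gamma^\circ\Phi_1\cup\Gamma^\circ\Phi_2$ is a root system, possibly non-reduced. Call it {\it classical} if its components have types $\A$, $\B$, $\C$, $\D$ or $\BC$, and no element of $\Gamma^\circ$ induces an outer automorphism of order three of a component $\D_4$. This holds, for example, if all simple factors of $H_1$ and $H_2$ have rank at least $9$.

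When $\Psi$ is classical, we can choose the usual coordinates on its components so that $\Gamma^\circ$ acts by signed permutations. To do so, choose them on one component in each $\Gamma^\circ$-orbit and transport them to the others. For $\A_{n-1}$ we use the hyperplane of sum zero in $\bbR^n$. Projecting the weights to the span of $\Psi$, we obtain polynomials $P_{\Phi_i,\lambda_i}$.

\begin{proposition}\label{P:general}
Suppose that $\mathscr D_{H_1,\tau_1}=\mathscr D_{H_2,\tau_2}$ and that $\Psi$ is classical. Then $P_{\Phi_1,\lambda_1}=P_{\Phi_2,\lambda_2}$, so the two lists of irreducible factors agree. If $H_1$ and $H_2$ are semisimple, there is an isomorphism of their Lie algebras which carries $\tau_1$ to $\tau_2$.
\end{proposition}

\begin{proof}
The projection is $\Gamma^\circ$-equivariant, so the first assertion follows from Proposition \ref{P:character} and property (a). We may even use a separate set of variables for each $\Gamma^\circ$-orbit of components. So the polynomials agree orbit by orbit.

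Let $H_1,H_2$ be semisimple. On an orbit not of type $\A$, all blocks have type $\B$, $\C$ or $\D$, and those of type $\C$ have integral weights. By Theorem \ref{T:factor} the blocks and their sets $N$ agree. A component of type $\A$ is contained in both $\Phi_1$ and $\Phi_2$. By (b) we have $\lambda_2=\gamma\lambda_1$ for some $\gamma\in\Gamma^\circ$, and $\gamma$ gives the required isomorphism on these components.
\end{proof}

\subsection{A conjecture of Guilhot and Lecouvey}

Let $H$ be a Levi subgroup of a simple group $G$. The conjecture in \cite{GL} states that $\mathscr D_{H,\tau_1}=\mathscr D_{H,\tau_2}$ only if the highest weights of $\tau_1$ and $\tau_2$ are conjugate under an element of the Weyl group of $G$ which preserves the Dynkin diagram of $H$. Theorem \ref{T:classical} gives the correct criterion in types $\B$ and $\C$.

\begin{corollary}\label{C:GL}
The conjecture is false for $\Sp(r)$ with $r\ge4$, for $\SO(2r+1)$ with $r\geq6$, and for $\SO(2r)$ with $r\ge7$.
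\end{corollary}

\begin{proof}
Take $H=\U(3)\times\Sp(1)\subset\Sp(4)$ and the highest weights $(1,1,-1;0)$ and $(1,1,0;1)$. They are not conjugate, since only the first is trivial on $\Sp(1)$. By \eqref{E:1},
\[a(\{2,1,-2\})\,c(\{1\})\doteq c(\{2\})\,c(\{1\})\,d(\{2,1\})\doteq a(\{2,1,-1\})\,c(\{2\}).\]
So they have the same datum. For larger $r$, add factors $\U(1)$ which act trivially.

For the orthogonal groups take $H=\U(3)\times\U(2)\times\U(1)^{r-5}$ and distinct positive integers $\nu,\kappa$. By \eqref{E:1} and \eqref{E:2},
\[a(\{\pm\nu,\kappa\})\,a(\{\pm\kappa+\half\})\,x_\nu\,x_0^{r-6}\doteq c(\{\nu\})\,c(\{\kappa\})\,d(\{\nu,\kappa\})\,x_\nu x_\kappa x_0^{r-6}.\]
The right side is symmetric in $\nu$ and $\kappa$. Interchanging them changes the dimension of the representation of $\U(2)$ from $2\kappa$ to $2\nu$, so the two weights are not conjugate. For $r\ge7$ every weight in the two characters has a zero coordinate. Its orbits under $W_r$ and $W_{\D_r}$ then coincide, so the equality holds in $\SO(2r)$ too.
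\end{proof}

\section{Semisimple subgroups}

\subsection{An exceptional example}

Let $g_0,\dots,g_3$ be an orthonormal basis. The roots of $\F_4$ are $\pm g_i$, $\pm g_i\pm g_j$ and $\half(\pm g_0\pm g_1\pm g_2\pm g_3)$. Let $T$ be the torus whose weight lattice is the root lattice of $\F_4$. Embed it in $\SU(26)$ by the $24$ short roots and twice the weight $0$. Then $\Gamma^\circ\supset W_{\F_4}$. Put
\begin{gather*}
e_i=g_i+\half(g_0-g_1-g_2-g_3)\quad(1\le i\le3),\qquad e_4=\half(g_0+g_1+g_2+g_3),\\
f_1=\half(g_0+g_1),\quad f_2=\half(g_0-g_1),\quad f_3=\half(g_2+g_3),\quad f_4=\half(g_2-g_3).
\end{gather*}
With $1\le i<j\le3$ and $1\le k\le4$, the sets
\[\Phi=\{\pm e_i\pm e_j,\ \pm e_k\},\qquad\Phi'=\{\pm f_i\pm f_j,\ \pm2f_k\}\]
are sub-root systems of $\F_4$, of types $\B_3+\B_1$ and $\C_3+\C_1$. The groups with maximal torus $T$ and these root systems are $L$ and $L'$. The short roots of $\F_4$ are the vectors $\pm e_k$ and $\half(\pm e_1\pm e_2\pm e_3\pm e_4)$. They are also the vectors $\pm f_k\pm f_l$ with $k\ne l$. So the embedding of $T$ extends to both groups, through the representations
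\[(7,1)\oplus(1,3)\oplus(8,2)\ \text{ of }L,\qquad(14,1)\oplus(6,2)\ \text{ of }L'.\]
For an integer $n\ge0$, let $\tau_n$ and $\tau'_n$ be the irreducible representations of $L$ and $L'$ with highest weights
\[\lambda=\tfrac n2(e_1+e_2+e_3+e_4)+e_4,\qquad\lambda'=(n+1)f_1+nf_2+f_4.\]

\begin{theorem}\label{T:example}
For every $n\ge0$ we have $F_{\Phi,\lambda,W_{\F_4}}=F_{\Phi',\lambda',W_{\F_4}}$. Hence $\mathscr D_{L,\tau_n}=\mathscr D_{L',\tau'_n}$ in $\SU(26)$.
\end{theorem}

\begin{proof}
By (a) it suffices to prove the equality for the subgroup $W_3$ of signed permutations of $g_1,g_2,g_3$. Encode the $W_3$-orbit of $(n+3+h)g_0+\sum v_ig_i$ by the monomial $y^hx_{v_1}x_{v_2}x_{v_3}$. Both Weyl groups contain $-1$, which has sign $+1$. So we must compare the sums of $\sgn(w)[\lambda+\delta+w\delta]$ over the two Weyl groups. We have $\delta=(\frac52,\frac32,\half;\half)$ in the basis $e_k$, $\delta'=(3,2,1;1)$ in the basis $f_k$, and
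\[\lambda+\delta=(n+3)g_0+g_1-g_3,\qquad\lambda'+\delta'=(n+3)g_0+g_1+f_3+2f_4.\]
Put
\[c_k=x_{k-1}-x_{k+1},\qquad d_{k,l}=(x_{k-1}+x_{k+1})x_l-(x_{l-1}+x_{l+1})x_k.\]
Then $c_k$ is odd in $k$, while $d_{k,l}$ is antisymmetric and is even in each index. We show that both sums equal $\sum_{h>0}R_h(y^h-y^{-h})$, where
\begin{gather*}
R_{5/2}=-c_{1/2}d_{3/2,1/2},\qquad R_2=c_1d_{2,0},\qquad R_{3/2}=-c_{1/2}d_{5/2,1/2},\\
R_1=-c_2d_{2,0},\qquad R_{1/2}=c_{5/2}d_{3/2,1/2}+c_{3/2}d_{5/2,1/2}.
\end{gather*}

\noindent{\it The sum for $\Phi$.} The vector $\sum p_ke_k$ has $g_0$-coordinate $h=\half\sum p_k$ and $g_i$-coordinate $m_i=p_i+p_4-h$. Take $p_k=s_k\delta_k$ with signs $s_k$. Summing over the permutations of $p_1,p_2,p_3$ gives $s_1s_2s_3s_4\,y^hA[m_1,m_2,m_3]$, where $A$ is the determinant with columns $(x_{m_i+1},x_{m_i},x_{m_i-1})$. Adding and subtracting its first and last rows, we get
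\[A[m_1,m_2,m_3]=\half\big(c_{m_1}d_{m_2,m_3}+c_{m_2}d_{m_3,m_1}+c_{m_3}d_{m_1,m_2}\big).\]
Changing all four signs replaces $h$ by $-h$ and $A$ by $-A$. In particular the two terms with $h=0$ cancel. The terms with $h>0$ are:
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
h&\text{coefficient of }y^h\\\hline
5/2&A[\half,-\half,-\frac32]\\
2&-A[0,-1,-2]-A[1,0,-2]\\
3/2&A[\half,-\half,-\frac52]\\
1&-A[2,-2,0]\\
1/2&A[\frac32,-\frac52,-\half]+A[\frac52,-\frac32,-\half]
\end{array}\]
By the formula for $A$, these are the $R_h$.

\smallskip

\noindent{\it The sum for $\Phi'$.} If $w\delta'=\sum p_kf_k$, the corresponding monomial is
\[y^{(p_1+p_2)/2}\,x_{1+(p_1-p_2)/2}\,x_{(3+p_3+p_4)/2}\,x_{(p_3-p_4-1)/2}.\]
Sum over the transposition of $p_1,p_2$ and over the signs of $p_3,p_4$. The representative with $p_1>p_2$, $p_3>0$ and $p_4=1$ then contributes
\[-\sgn(w)\,y^{(p_1+p_2)/2}\,c_{(p_1-p_2)/2}\,d_{(p_3+2)/2,\,(p_3-2)/2}.\]
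Replacing $(p_1,p_2)$ by $(-p_2,-p_1)$ changes the sign of this term and of the exponent of $y$. The triples with $p_1+p_2>0$ are
\[(3,2,1),\ (3,1,2),\ (2,1,3),\ (3,-1,2),\ (3,-2,1),\ (2,-1,3),\]
with signs $+,-,+,+,-,-$. They give the six terms of the $R_h$, in the order listed.
\end{proof}

The representations $\tau_0$ and $\tau'_0$ have dimensions $3$ and $12$. By \cite[Section 2.3]{Yu2}, they give hermitian vector bundles of these two ranks on $\SU(26)/L$ and $\SU(26)/L'$ which are isospectral for the Casimir operator.

\subsection{The theorem of Larsen and Pink for arbitrary $\tau$}

\begin{theorem}\label{T:semisimple}
Let $H_1,H_2$ be connected compact semisimple Lie groups. The following are equivalent.
\begin{enumerate}
\item There are embeddings of $H_1,H_2$ in a compact Lie group $G$, and irreducible representations $\tau_1,\tau_2$, such that $\mathscr D_{H_1,\tau_1}=\mathscr D_{H_2,\tau_2}$.
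\item There are a connected compact semisimple group $K$, possibly trivial, and integers $p_i,q_i\geq0$ with $p_1+q_1=p_2+q_2$, such that
\[H_i\cong K\times L^{p_i}\times L'^{\,q_i}\qquad(i=1,2).\]
\end{enumerate}
In particular, if $H_1$ has no direct factor $L$ or $L'$, then (1) implies $H_1\cong H_2$.
\end{theorem}

For a reduced irreducible root system $\Psi$ and a sub-root system $\Phi$ of the same rank, put
\[D_\Phi=\sum_{w\in W_\Psi}w(\pi_\Phi^2).\]
The polynomials $w\pi_\Phi$ span the representation introduced by Macdonald in \cite{Macdonald}. The point of $D_\Phi$ is that, by (c), it appears in the character whatever $\tau$ is.

\begin{lemma}\label{L:independent}
Let $\Phi$ run through the $W_\Psi$-classes of sub-root systems of full rank, omitting $\C_3+\C_1$ when $\Psi=\F_4$. Then the $D_\Phi$ are linearly independent. In $\F_4$, the polynomial $D_{\C_3+\C_1}$ is a positive multiple of $D_{\B_3+\B_1}$.
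\end{lemma}

\begin{proof}
The last assertion follows from Theorem \ref{T:example} and (c). In type $\A$ the only sub-root system of full rank is $\Psi$.

In types $\B$, $\C$, $\D$, the class of $\Phi$ is determined by its blocks. These have type $\D$ or the type of $\Psi$. Apply the linear map $X_1^{2k_1}\cdots X_r^{2k_r}\mapsto t_{k_1}\cdots t_{k_r}$. It sends $D_\Phi$ to a positive multiple of a product of Hankel determinants. A block $\D_m$ gives $\det(t_{i+j})_{0\le i,j<m}$, and a block $\B_m$ or $\C_m$ gives $\det(t_{i+j+1})_{0\le i,j<m}$. The last variables in these determinants are $t_{2m-2}$ and $t_{2m-1}$. So they are algebraically independent, and different classes give different monomials in them.

For the exceptional types we use the known lists of sub-root systems (\cite{Dynkin}; see \cite{DPR} for the non-closed ones). The polynomial $D_\Phi$ is homogeneous of degree $2|\Phi^+|$. In type $\E$, the classes of full rank have different values of $|\Phi^+|$:
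\begin{itemize}
\item[$\E_6$:] $3\A_2$ (9), $\A_5+\A_1$ (16), $\E_6$ (36).
\item[$\E_7$:] $7\A_1$ (7), $2\A_3+\A_1$ (13), $\D_4+3\A_1$ (15), $\A_5+\A_2$ (18), $\A_7$ (28), $\D_6+\A_1$ (31), $\E_7$ (63).
\item[$\E_8$:] $8\A_1$ (8), $4\A_2$ (12), $2\A_3+2\A_1$ (14), $\D_4+4\A_1$ (16), $\A_5+\A_2+\A_1$ (19), $2\A_4$ (20), $2\D_4$ (24), $\D_5+\A_3$ (26), $\A_7+\A_1$ (29), $\D_6+2\A_1$ (32), $\A_8$ (36), $\E_6+\A_2$ (39), $\D_8$ (56), $\E_7+\A_1$ (64), $\E_8$ (120).
\end{itemize}
In $\G_2$, the only two classes with the same $|\Phi^+|$ are the long roots and the short roots. Their polynomials have different zeros.

In $\F_4$, let $\ell$ be the least number of roots in $\Phi^+$ which are orthogonal to a long root of $\F_4$. Define $s$ in the same way for short roots. Since $D_\Phi$ is a sum of squares, it vanishes to order exactly $2\ell$ at a long root and $2s$ at a short root. There are sixteen classes. They are the ten in the table, written with blocks in the standard coordinates, and the duals of the six marked $\dagger$. Duality interchanges $\ell$ and $s$.
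\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c||l|c|c}
\Phi&|\Phi^+|&(\ell,s)&\Phi&|\Phi^+|&(\ell,s)\\\hline
2\D_2\ \dagger&4&(0,2)&2\B_2&8&\\
\D_2+2\B_1&4&(1,1)&\B_3+\B_1\ \dagger&10&\\
\B_2+\D_2\ \dagger&6&(1,2)&\D_4\ \dagger&12&(3,6)\\
\A_2+\tilde{\A}_2&6&(2,2)&\B_4\ \dagger&16&(5,6)\\
\D_3+\B_1\ \dagger&7&(2,3)&\F_4&24&
\end{array}\]
For $|\Phi^+|=4,6,7,12,16$, one class has smaller $\ell$ than all others of that degree, and its dual has smaller $s$. So neither can occur in a linear relation. At most one class then remains in each degree, the dual of $\B_3+\B_1$ having been omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:semisimple}]
To see that (2) implies (1), take $G=K\times\SU(26)^{p_1+q_1}$ and apply Theorem \ref{T:example} in each factor $\SU(26)$.

Assume (1). By Proposition \ref{P:character} we may suppose that $H_1,H_2$ have a common maximal torus, with weight lattice $\Lambda$. Let $\Gamma$ be the finite group of all isometries of $\Lambda$. Then $F_{\Phi_1,\lambda_1,\Gamma}=F_{\Phi_2,\lambda_2,\Gamma}$. As in \cite{Yu1}, consider the root system
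\[\Psi=\Big\{0\ne\alpha\in\Lambda:\frac{2(\lambda,\alpha)}{(\alpha,\alpha)}\in\bbZ\text{ for all }\lambda\in\Lambda\Big\}.\]
It is stable under $\Gamma$, and $W_\Psi\subset\Gamma$. Each $\Phi_i$ lies in $\Psi$ and meets every component of $\Psi$ in a sub-root system of full rank.

For a component of type $\BC_n$ or $\F_4$, the weight lattice equals the root lattice. So this lattice is an orthogonal direct summand of $\Lambda$. Write $\Lambda=\Lambda^{(1)}\oplus\Lambda^{(2)}$, where $\Lambda^{(1)}$ comes from the non-reduced components. The groups $\Gamma$ and $H_i$ split accordingly as direct products, and $F_{\Phi_i,\lambda_i,\Gamma}$ splits as a tensor product. By (b) the characters agree on each summand. So we may treat the two summands separately.

\smallskip

\noindent{\it The non-reduced part.} Rescaling each component, we have $\Lambda=\bbZ^r$ and $\Gamma\subset W_r$. Hence $P_{\Phi_1,\lambda_1}=P_{\Phi_2,\lambda_2}$. All blocks have type $\B$, $\C$ or $\D$, with integral weights. By Theorem \ref{T:factor} their polynomials are irreducible and determine them. So $H_1$ and $H_2$ are the same product of special orthogonal and symplectic groups.

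\smallskip

\noindent{\it The reduced part.} For $\Phi\subset\Psi$ of full rank, let $D_\Phi$ be the product of the polynomials attached to its intersections with the components of $\Psi$. By (c),
\[\sum_{\gamma\in\Gamma}D_{\gamma\Phi_1}\doteq\sum_{\gamma\in\Gamma}D_{\gamma\Phi_2}.\]
By Lemma \ref{L:independent}, every $D_\Phi$ is a positive multiple of a member of one linearly independent family. So there is no cancellation, and $D_{\gamma\Phi_1}\doteq D_{\Phi_2}$ for some $\gamma\in\Gamma$. By the same lemma, after multiplying $\gamma$ by an element of $W_\Psi$, the systems $\gamma\Phi_1$ and $\Phi_2$ agree on every component, except possibly on some components $\F_4$. On each of those, one is $\B_3+\B_1$ and the other is $\C_3+\C_1$.

The lattices of these components split off from $\Lambda$, and give direct factors $L$ and $L'$. On the complementary summand, $\gamma$ gives an isomorphism of root data. This proves (2).
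\end{proof}

\section{Questions}

For semisimple subgroups, Proposition \ref{P:general} determines $\tau$ as well as the Lie algebra when the generated root system is classical. Theorem \ref{T:semisimple} determines only the group.

\begin{question}
Let $\Psi$ be exceptional and let $\Phi\subset\Psi$ have full rank. Does $F_{\Phi,\lambda,W_\Psi}$ determine $\lambda$ up to an automorphism of $\Phi$?
\end{question}

Without semisimplicity, the classical equalities give equalities in exceptional root systems through their classical subsystems. Property (c) gives a necessary condition on the pair $(\Phi_1,\Phi_2)$ which does not involve the weights.

\begin{question}
Which further equalities among the characters $F_{\Phi,\lambda,W_\Psi}$ hold when $\Psi$ is exceptional?
\end{question}

\end{document}
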